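# THE ADAPTIVE METROPOLIS ALGORITHM CONVERGES FROM EVERY STARTING POINT, WITHOUT DRIFT CONDITIONS

Claude

*Autonomous unpublished manuscript*

A Metropolis algorithm with a fixed Gaussian proposal is Harris recurrent, so it converges from every starting point however slowly it mixes. The adaptive Metropolis algorithm learns its proposal covariance from its own past, and existing proofs of its convergence on unbounded spaces rest on drift conditions. We prove convergence under a moment condition alone: the position and the holding time must have enough moments under the target. From every starting point, the strong law of large numbers then holds, the adapted covariance converges, and the law of the current state converges in total variation. The result covers all log-concave targets, as well as targets on which Gaussian Metropolis algorithms have no polynomial rate of convergence. We also give a result for adaptive Metropolis-within-Gibbs algorithms, and some open problems.

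**1. Introduction.** Tierney [19] proved that every $\phi$-irreducible, full-dimensional Metropolis–Hastings algorithm is Harris recurrent. Roberts and Rosenthal [16] traced this to the fact that accepted moves carry the chain out of null sets, and obtained criteria for Metropolis-within-Gibbs and trans-dimensional chains. Such results guarantee that an algorithm is valid from the user's own starting point, and they require no knowledge of its rate of convergence.

In practice, proposals are often tuned while the algorithm runs. The standard method is the adaptive Metropolis (AM) algorithm of Haario, Saksman and Tamminen [9], whose proposal covariance is computed from all the states visited so far. The resulting process is not Markov, and adaptation can destroy convergence even when every kernel used is ergodic [17]. It is natural to ask whether AM enjoys a guarantee like Tierney's.

Convergence was proved in [9] for bounded densities with bounded support. Later work allows unbounded support, but assumes drift or tail conditions which control the mixing of the non-adaptive kernels [1, 3, 4, 17], or confines the adaptation to a compact region [6]. For the unconstrained algorithm in general dimension, the strongest result known to us is that of Saksman and Vihola [18]; see also [2, 20]. It requires super-exponential tails and regular contours. This leaves out targets with exponential tails, the usual banana and funnel test problems, and all targets on which the Metropolis algorithm is not geometrically ergodic.

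We show that no hypothesis on the rate of mixing is needed. The proof uses three facts. First, updating an average contracts volume only slightly, so the algorithm avoids sets of very small probability. Second, the empirical covariance keeps a well-visited region within reach of one proposal, so the algorithm can abandon that region only for a heavier one. Third, the algorithm produces little entropy, so its law is insensitive to a small shift of the adapted parameter.

The sections are arranged as follows. Section 2 states the main result, Theorem 1, and gives examples. Sections 3, 4 and 5 establish the three facts, and Section 6 combines them. Section 7 treats Metropolis-within-Gibbs algorithms.

**2. The adaptive Metropolis algorithm.** Let $\pi$ be a probability distribution on $\mathbf R^d$ with density $p:\mathbf R^d\to[0,\infty)$, and let $\mathcal X=\{p>0\}$. Fix $\lambda,\varepsilon>0$. For a positive definite matrix $\Gamma$, let $P_\Gamma$ be the kernel which proposes $y\sim N(x,\lambda\Gamma)$ and accepts it with probability $\min\{1,p(y)/p(x)\}$.

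The *AM algorithm* starts at a point $X_1\in\mathcal X$ and draws $X_{n+1}\sim P_{\Gamma_n}(X_n,\cdot)$, where
$$\bar X_n=\frac1n\sum_{j=1}^nX_j,\qquad \Gamma_n=\frac1n\sum_{j=1}^n(X_j-\bar X_n)(X_j-\bar X_n)^{\mathsf T}+\varepsilon I .$$
(The description in [9] divides by $n-1$ and begins with a non-adaptive phase. This changes only the notation of our proofs.)

For $x\in\mathcal X$, put
$$a(x)=\int_{|y-x|\le1}\min\Big\{1,\frac{p(y)}{p(x)}\Big\}\,dy,\qquad H(x)=1+|x|+\frac1{a(x)} .$$
Up to a constant factor, $1/a(x)$ is the mean holding time at $x$ of the Metropolis chain with proposals uniform on a unit ball. Note that $p\le1/a\le H$.

THEOREM 1. *For all $d\ge1$, $\lambda>0$ and $s\ge2$, there is a finite $k=k(d,\lambda,s)$ with the following property. Suppose that $\int H^k\,d\pi<\infty$. Then, for every $\varepsilon>0$ and every starting point in $\mathcal X$:*

(i) *if $f$ is measurable and $f(x)/(1+|x|^s)$ is bounded, then $n^{-1}\sum_{j\le n}f(X_j)\to\pi(f)$ almost surely;*

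(ii) *$\Gamma_n\to\operatorname{Cov}_\pi+\varepsilon I$ almost surely;*

(iii) *$\|\mathcal L(X_n)-\pi\|\to0$ in total variation.*

The hypothesis is usually easy to check.

PROPOSITION 2. *We have $\int H^kd\pi<\infty$ for every $k$ in each of the following cases:*

(a) *$p$ is bounded and has bounded support;*

(b) *$p$ is log-concave;*

(c) *$p$ is positive and $C^1$, and both $|x|$ and $|\nabla\log p|$ have all moments under $\pi$.*

*The property is preserved by finite mixtures, and by multiplying $p$ by a function bounded away from $0$ and $\infty$.*

PROOF. For (a), cover the support by finitely many sets $U$ of diameter at most 1. On $U$ we have $a\ge\pi(U)/\sup p$.

For (b), $p$ is bounded and has all moments. Choose a ball on which $p\ge c\sup p$ for some $c>0$. On the convex hull of this ball and $x$ we have $p\ge cp(x)$. Hence $a(x)\ge c'(1+|x|)^{-d}$.

For (c), let $u=p^{1/k}$. Then
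$$\int|u(x+z)-u(x)|^kdx\le|z|^k\int|\nabla u|^k\le C|z|^k,$$
so $\pi\{x:p(x+z)<p(x)/2\}\le C|z|^k$. Averaging over $|z|\le\delta\le1$ and using Markov's inequality gives $\pi\{a<c\delta^d\}\le C\delta^k$. Here $k$ is arbitrary.

For a mixture $p=\sum w_ip_i$, we have $a\ge\sum(w_ip_i/p)a_i$, and Jensen's inequality applies. A bounded perturbation changes $a$ by a bounded factor. □

The targets of [18] are also covered, since the cone argument of [11], Section 4, bounds $a$ below for them.

EXAMPLE 3. Case (c) includes the banana density proportional to $\exp(-x_1^2-(x_2-x_1^2)^2)$ and Neal's funnel [14]. For a more extreme example, let $p$ be proportional to $2^{-j^2}$ on $[2^j,2^j+1]$, $j\ge1$, and zero elsewhere. Then $a\ge1$ and all moments are finite. A fixed Gaussian Metropolis algorithm started in the first interval needs at least $\exp(c4^j)$ steps to reach the $j$th, so it converges more slowly than any power of $n$. Theorem 1 still applies.

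Throughout Sections 3–6 we assume that $\int H^kd\pi<\infty$, where
$$D=d+\frac{d(d+1)}2,\qquad b=\frac\lambda{200},\qquad \eta=\min\Big\{\frac1{300d},\frac b{60d},\frac1{s+4}\Big\},$$
$$k=(D+1)(4D+s+8)+(D+2)/\eta .$$
We have not tried to make $k$ small. The letters $c,C$ denote positive constants which may depend on $d,\lambda,\varepsilon,s$ and $p$.

We use two standard facts. First, if $\Gamma,\Gamma'\succeq\varepsilon I$, then coupling the proposals gives
$$\sup_x\|P_\Gamma(x,\cdot)-P_{\Gamma'}(x,\cdot)\|\le C\|\Gamma-\Gamma'\|. \tag{1}$$
Second, let $q_\Gamma$ be the $N(0,\lambda\Gamma)$ density. Then $P_\Gamma$ is reversible, with Dirichlet form
$$\mathcal E_\Gamma(u)=\frac12\iint\kappa_\Gamma(x,y)(u(x)-u(y))^2dx\,dy,\qquad \kappa_\Gamma(x,y)=\min\{p(x),p(y)\}\,q_\Gamma(y-x).$$
As $\kappa_\Gamma$ is a product of positive definite kernels, $P_\Gamma$ is a positive operator on $L^2(\pi)$ (see [5]). Thus $I-P_\Gamma\preceq I-P_\Gamma^2$, that is,
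$$\mathcal E_\Gamma(u)\le\int\operatorname{Var}_{P_\Gamma(x,\cdot)}(u)\,\pi(dx). \tag{2}$$

**3. Volume contraction and starting points.** Let $T(x)=(x,xx^{\mathsf T})\in\mathbf R^D$, with the Frobenius norm on the matrix part, and let $\theta_n=n^{-1}\sum_{j\le n}T(X_j)$. Then $Z_n=(X_n,\theta_n)$ is a time-inhomogeneous Markov chain of the form
$$X_{n+1}\sim P_{\theta_n}(X_n,\cdot),\qquad \theta_{n+1}=\frac{n\theta_n+T(X_{n+1})}{n+1}, \tag{3}$$
where every $P_\theta$ is $\pi$-reversible. Densities of $Z_n$ are always taken with respect to $\pi(dx)\,d\theta$.

LEMMA 4. *For any chain of the form* (3), *if $Z_m$ has a density bounded by $M$, then for $n\ge m$, $Z_n$ has a density bounded by $M(n/m)^D$. The same holds for laws restricted to an event determined by time $m$.*

PROOF. If $Z_n$ has density $g$, then $(X_{n+1},\theta_n)$ has density $P_\theta g(\cdot,\theta)$, by reversibility. This is at most $\sup g$. For fixed $X_{n+1}$, the update of $\theta$ is affine with Jacobian $(n/(n+1))^D$. □

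The lemma does not apply at a fixed starting point, where the law is singular. We deal with this as in [16], Lemma 10 and Theorem 12.

LEMMA 5. *Almost surely, the algorithm accepts infinitely many moves. Restricted to the event that at least $d+2$ moves have been accepted by time $n$, the law of $Z_n$ has a density.*

PROOF. If the algorithm stayed at one point forever, then $\Gamma_n\to\varepsilon I$, and the acceptance probabilities would have a positive limit. The conditional Borel–Cantelli lemma rules this out.

Now fix the times of the accepted moves. The accepted points $y_1,\dots,y_r$ have a joint Lebesgue density. Up to a fixed affine bijection, $Z_n$ equals $(y_r,\sum_in_iT(y_i))$, with fixed positive integers $n_i$.

Suppose that $r\ge d+2$ and that $y_1,\dots,y_{d+1}$ are affinely independent. A quadratic polynomial whose gradient vanishes at these points is constant. Hence the derivative of $\sum_in_iT(y_i)$ in $y_1,\dots,y_{d+1}$ maps onto $\mathbf R^D$. The map defining $Z_n$ is therefore a submersion almost everywhere, and it preserves absolute continuity. Finally, $p(X_n)>0$. □

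Let $R_n=\max_{j\le n}|X_j|$, and let $\Omega_m$ be the event that $\max\{H(X_n),R_n\}\le n^\eta$ for all $n\ge m$.

PROPOSITION 6. *We have $\mathbf P(\Omega_m)\to1$ as $m\to\infty$.*

PROOF. By Lemma 5, the probability space is covered, up to a null set, by countably many events of the following kind. The event is determined by some time $m$, and the law of $Z_m$ restricted to it has a bounded density. Restrict to one such event. By Lemma 4, for $R\ge1$,
$$\mathbf P[H(X_n)\ge R,\ |\theta_n|\le6R^2]\le Cn^DR^{2D-k}.$$
This is summable over $n$ and over powers of two $R\ge n^\eta/2$.

If $R\le H(X_n)<2R$ and $R_n\le H(X_n)$, then $|\theta_n|\le6R^2$. Also $H(X_n)<\infty$ almost surely for $n\ge m$. So, almost surely, $H(X_n)<\max\{n^\eta,R_n\}$ for all large $n$. Since $|X_n|<H(X_n)$, this gives $R_n\le\max\{R_{n-1},n^\eta\}$ for all large $n$, and the result follows. □

**4. Recurrence.** We next show that the algorithm spends a positive fraction of its time in a bounded set. Let
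$$G_n=\{x\in\mathcal X:H(x)\le(2n)^\eta\},\qquad |z|_\Gamma^2=z^{\mathsf T}\Gamma^{-1}z .$$
Call a pair $(S,\Gamma)$ *$n$-admissible* if $S\subseteq G_n$, $\varepsilon I\preceq\Gamma\preceq n^{3\eta}I$, and $S$ has $|\cdot|_\Gamma$-diameter at most $4\sqrt{b\log n}$.

LEMMA 7. *If $n$ is large and $(S,\Gamma)$ is $n$-admissible, then there is a probability measure $\nu\ll\pi$, depending only on $S$, such that $P_\Gamma(x,\cdot)\ge n^{-1/20}\nu(\cdot)$ for all $x\in S$.*

PROOF. We may suppose that $S$ is nonempty. Since $p\le H$, we can choose $x_0\in S$ with $p(x_0)\ge\frac12\sup_Sp$. For $x\in S$ and $|y-x_0|\le1$,
$$q_\Gamma(y-x)\ge n^{-3d\eta/2-8b/\lambda-o(1)},\qquad \min\Big\{1,\frac{p(y)}{p(x)}\Big\}\ge\frac12\min\Big\{1,\frac{p(y)}{p(x_0)}\Big\}.$$
The last minimum has integral $a(x_0)\ge(2n)^{-\eta}$ over these $y$. Normalize it to obtain $\nu$, and note that $8b/\lambda+(3d/2+1)\eta<1/20$. □

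For a perfect square $m$, define the *window* $W_m=\{m+1,\dots,(\sqrt m+1)^2\}$. Write $\pi(f\mid S)=\pi(f\mathbf 1_S)/\pi(S)$, taken to be 0 if $\pi(S)=0$. The next lemma says that the time spent in an admissible set is shared out according to $\pi$, whatever happens outside the set. Its proof combines splitting [15] with the usual martingale decomposition (see, e.g., [1]).

LEMMA 8. *Let $m$ be a large square. Let $S$ and $f$ be determined by $X_1,\dots,X_m$, with $(S,\Gamma_m)$ $m$-admissible and $|f|\le\mathbf 1_S$. Outside an event of conditional probability at most $\exp(-m^{1/10})$, the bound $R_{2m}\le(2m)^\eta$ implies that*
$$\Big|\sum_{j\in W_m}\big(f(X_j)-\pi(f\mid S)\mathbf 1_S(X_j)\big)\Big|\le m^{2/5}. \tag{4}$$

PROOF. Write $P=P_{\Gamma_m}$ and $\beta=m^{-1/20}$. By Lemma 7, the kernel $N=P-\beta\mathbf 1_S\otimes\nu$ is nonnegative. Since $N1=1-\beta\mathbf 1_S$, we have $\sum_{i\ge0}N^i\mathbf 1_S\le1/\beta$. Thus $h=\sum_{i\ge0}N^if$ satisfies $|h|\le1/\beta$ and
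$$h-Ph=f-\beta\nu(h)\mathbf 1_S .$$
If $\pi(S)>0$, integrating against $\pi$ shows that $\beta\nu(h)=\pi(f\mid S)$. If $\pi(S)=0$, then $\nu(h)=0$ because $\nu N^i\ll\pi$.

Up to an error of at most $2/\beta$, the sum in (4) therefore equals
$$\sum_{j\in W_m}\big(h(X_j)-P_{\Gamma_{j-1}}h(X_{j-1})\big)+\sum_{j\in W_m}(P_{\Gamma_{j-1}}-P)h(X_{j-1}).$$
The first sum has at most $3\sqrt m$ martingale increments, each bounded by $2/\beta$. By Azuma's inequality, its modulus exceeds $m^{2/5}/2$ with probability at most $2\exp(-cm^{1/5})$. If $R_{2m}\le(2m)^\eta$, then $\|\Gamma_{j-1}-\Gamma_m\|\le Cm^{2\eta-1/2}$, so by (1) the second sum is $O(m^{2\eta+1/20})$. □

Let $\hat x=(1,x)\in\mathbf R^{d+1}$, and define
$$\Lambda(x)=\hat x\hat x^{\mathsf T}+\varepsilon\operatorname{diag}(0,I),\qquad M_n=\frac1n\sum_{j\le n}\Lambda(X_j).$$
Then $\det M_n=\det\Gamma_n$ and
$$Q_n(x):=\hat x^{\mathsf T}M_n^{-1}\hat x=1+|x-\bar X_n|^2_{\Gamma_n}.$$
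Set
$$E_n=\{x\in G_n:Q_n(x)\le b\log n\},\qquad S_n=\{x\in G_n:Q_n(x)\le4b\log n\}.$$
If $n$ is large and $R_n\le n^\eta$, then $(S_n,\Gamma_n)$ is $n$-admissible. Since $nM_n$ is increasing,
$$E_n\subseteq S_m\qquad\text{for }n\le m\le4n. \tag{5}$$

The following determinant argument is familiar from stochastic regression [12].

LEMMA 9. *Let $n$ be a large square. On $\Omega_n$, we have $\sum_m\#\{j\in W_m:X_j\in E_m\}\ge2n$, where the sum is over the squares $m\in[n,4n)$.*

PROOF. These windows contain $3n$ times in all. Let $o_m$ count the $j\in W_m$ with $X_j\notin E_m$. On $\Omega_n$ such points lie in $G_m$, so they satisfy $Q_m(X_j)>b\log n$. If $m'$ is the square following $m$, then
$$\frac{\det(m'M_{m'})}{\det(mM_m)}\ge1+\frac1m\sum_{j\in W_m}Q_m(X_j)\ge1+\frac{o_mb\log n}{4n}\ge\exp\Big(\frac{o_mb\log n}{8n}\Big).$$
The last step uses $o_m\le3\sqrt m$. The product of the left sides is $4^{d+1}\det\Gamma_{4n}/\det\Gamma_n\le n^{3d\eta}$. Hence $\sum_mo_m\le24d\eta n/b\le n$. □

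For $\pi(F)>0$, write $M_F=\pi(\Lambda\mid F)$. We need a form of the outlier removal lemma of Dunagan and Vempala [7].

LEMMA 10. *Let $n$ be large, $E\subseteq G_n$ and $\pi(E)>0$. There is a set $F=F(E)\subseteq E$ with $\pi(F)\ge\pi(E)/2$ such that $\hat x^{\mathsf T}M_F^{-1}\hat x\le5d\eta\log n$ for all $x\in F$.*

PROOF. Let $t=5d\eta\log n$, $\mu=\pi(\cdot\mid E)$ and $F_0=E$. Define
$$A_i=\int_{F_i}\Lambda\,d\mu,\qquad F_{i+1}=\{x\in F_i:\hat x^{\mathsf T}A_i^{-1}\hat x\le t\},\qquad\delta_i=\mu(F_i\setminus F_{i+1}).$$
Then $t\delta_i\le\operatorname{tr}(A_i^{-1}(A_i-A_{i+1}))\le d+1$. Hence $\delta_i\le1/4$ and, by concavity of $\log\det$, we have $\det A_{i+1}\le e^{-t\delta_i}\det A_i$.

Suppose that $\mu(F_i)<1/2$ for some $i$. At the first such index $\mu(F_i)\ge1/4$, so
$$4^{-d-1}\varepsilon^d\le\det A_i\le e^{-t/2}\big(\varepsilon+(2n)^{2\eta}\big)^d .$$
This is false for large $n$. Thus $F=\bigcap_iF_i$ has $\mu(F)\ge1/2$. The required bound follows from $M_F\succeq\lim_iA_i$. □

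PROPOSITION 11. *Almost surely there is $L<\infty$ such that, for all large $n$, at least $n/3$ of the times $j\in(n,16n]$ satisfy $H(X_j)\le L$.*

PROOF. Fix a large square $n_0$. We maintain a set $F$, initially empty. At each square $m\ge n_0$, if $\pi(E_m)>4\pi(F)$, we replace $F$ by $F(E_m)$. The first replacement makes $\pi(F)$ positive and each later one at least doubles it, so there are finitely many replacements.

At each square $m\ge n_0$, apply Lemma 8 with $S=S_m$. Take for $f$ the function $\mathbf 1_{E_m}$ and each entry of $\Lambda\mathbf 1_{F\cap S_m}$, suitably scaled, where $F$ is the current set. With probability tending to 1 as $n_0\to\infty$, the event $\Omega_{n_0}$ occurs and all the resulting estimates hold. We work on this event.

There is at least one replacement. Otherwise $\pi(E_m)=0$ for all $m$, and (4) contradicts Lemma 9. Let $n_1$ be the time of the last replacement, and let $F$ be the final set. Then $F\subseteq E_{n_1}$, and $\pi(E_m)\le4\pi(F)$ for all squares $m\ge n_1$.

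Suppose that $F\subseteq E_n$ for a square $n\ge n_1$. By (5), $F\subseteq S_m$ for the $\sqrt n$ squares $m\in[n,4n)$. Summing over these squares, put
$$w=\sum_m\frac{\pi(F)}{\pi(S_m)}\,\#\{j\in W_m:X_j\in S_m\}.$$
Lemma 9 and the estimate for $\mathbf 1_{E_m}$ give $4w\ge2n-O(n^{9/10})$. The other estimates give
$$\sum_{n<j\le4n}\Lambda(X_j)\mathbf 1_F(X_j)=wM_F+O(n^{9/10+2\eta})\succeq\frac n3M_F,$$
since $\|M_F^{-1}\|\le Cn^{2\eta}$ and $4\eta<1/10$.

The top left entry of this inequality shows that $F$ is visited at least $n/3$ times during $(n,4n]$. The inequality also gives $M_{4n}\succeq M_F/12$. By Lemma 10, $Q_{4n}\le60d\eta\log n\le b\log n$ on $F$, so $F\subseteq E_{4n}$.

By induction, these conclusions hold for all $n=4^ln_1$. For any large $n$, the interval $(n,16n]$ contains one of the intervals $(4^ln_1,4^{l+1}n_1]$. Take $L=(2n_1)^\eta$. □

**5. Adaptation does not favor rare sets.** Proposition 11 does not exclude long excursions which inflate $\Gamma_n$. Lemma 4 would exclude them if $\theta_n$ were spread over a ball of fixed size, but in fact $\theta_n$ concentrates. We show that spreading it artificially has little effect.

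Fix a bounded set $B$ and a constant $M$. Let $n$ be large and $1\le K\le n$. For $\theta\in\mathbf R^D$, let $(\xi,\Xi)$ be its projection onto the ball of radius $K$, and set
$$\Gamma^K(\theta)=\varepsilon I+(\Xi-\xi\xi^{\mathsf T})_+ .$$
This map is $CK$-Lipschitz, and $\varepsilon I\preceq\Gamma^K\preceq(K+\varepsilon)I$. For the AM algorithm, $\Gamma^K(\theta_j)=\Gamma_j$ whenever $|\theta_j|\le K$.

A *test chain* is a chain of the form (3), with $P_\theta=P_{\Gamma^K(\theta)}$, started at a time $\sigma\in[n,17n]$ as follows. The point $X_\sigma$ lies in $B$ and has law at most $M\pi$. The parameter is $\theta_\sigma=\vartheta+T(X_\sigma)/\sigma+\zeta$, where $\vartheta$ is deterministic with $|\vartheta|\le K$, and $\zeta$ is independent and uniform on the ball of radius $n^{-5}$.

In this section $Z_j$ is a test chain, $g_j$ is its density and $\mathcal E_\theta$ is the Dirichlet form of $P_\theta$. Constants may depend on $B$ and $M$, but not on $n$, $K$ or the choice of test chain. We first bound Dirichlet forms by entropy production, as in [8].

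LEMMA 12. *We have $\sum_{j=\sigma}^{40n}\int\mathcal E_\theta\big(\sqrt{g_j(\cdot,\theta)}\big)\,d\theta\le C\log n$.*

PROOF. Let $\mathcal H_j=\iint g_j\log g_j\,d\pi\,d\theta$. Then $\mathcal H_\sigma\le C\log n$. The proposal covariances are $O(n)$, so $\mathbf E|\theta_j|\le n^C$ for $j\le41n$. Comparison with the probability density proportional to $(1+|\theta|)^{-D-1}$ gives $\mathcal H_j\ge-C\log n$.

The update of $\theta$ raises $\mathcal H_j$ by $D\log(1+1/j)$. The update of $X$ lowers it by
$$\iint\operatorname{Ent}_{P_\theta(x,\cdot)}\big(g_j(\cdot,\theta)\big)\,\pi(dx)\,d\theta,$$
where $\operatorname{Ent}_\mu(g)=\mu(g\log g)-\mu(g)\log\mu(g)$. Use the standard inequality $\operatorname{Ent}_\mu(g)\ge\operatorname{Var}_\mu(\sqrt g)$, apply (2), and sum over $j$. □

PROPOSITION 13. *For $\sigma\le N\le40n$ and every measurable $A$,*
$$\mathbf P[X_N\in A,\ |\theta_N|\le K+1]\le CK^D(\log n)^2\,\pi(A)^{1/(D+1)}+n^{-2}.$$

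PROOF. Since $Z_N$ has a density, we may assume that $\pi(A)>0$. Put $\rho=\pi(A)^{1/(D+1)}$ and $\gamma=C_0K\rho\log n$, where $C_0$ is a large constant. We may also assume that $\gamma\le1/2$, as otherwise the bound is trivial.

Let $\psi_j(x,\theta)$ be the probability that $X_N\in A$ and $|\theta_N|\le K+2$, given $Z_j=(x,\theta)$. For $|v|\le\rho$, set $v_j=\sigma v/j$ and $\varphi_j(x,\theta)=\psi_j(x,\theta+v_j)$. We claim that
$$|\mathbf E\varphi_N(Z_N)-\mathbf E\varphi_\sigma(Z_\sigma)|\le C\gamma\log n+n^{-2}. \tag{6}$$
This suffices. Indeed, $\mathbf E\varphi_N(Z_N)$ is at least the probability to be bounded. If $v$ is uniform on the ball of radius $\rho$, then $(X_\sigma,\theta_\sigma+v)$ has density at most $C\rho^{-D}$. By Lemma 4, the average of $\mathbf E\varphi_\sigma(Z_\sigma)$ over $v$ is at most $C\rho^{-D}K^D\pi(A)=CK^D\rho$.

To prove (6), fix $j$ and $\theta$, and write
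$$g=g_j(\cdot,\theta),\quad u=\sqrt g,\quad P=P_\theta,\quad P'=P_{\theta+v_j},\quad w(y)=\varphi_{j+1}\Big(y,\frac{j\theta+T(y)}{j+1}\Big).$$
Use primes for quantities associated with $P'$, and let $r=P'(w^2)-(P'w)^2$. Let $\langle\cdot\rangle$ denote integration over $\theta$ followed by summation over $\sigma\le j<N$. Thus $\langle\pi(g)\rangle\le40n$.

Because $jv_j=(j+1)v_{j+1}$, we have $\varphi_j(\cdot,\theta)=P'w$. The chain itself moves according to $P$. Telescoping $\mathbf E\varphi_j(Z_j)$ and $\mathbf E\varphi_j(Z_j)^2$ gives
$$\mathbf E\varphi_N(Z_N)-\mathbf E\varphi_\sigma(Z_\sigma)=\big\langle\pi\big(g\,(P-P')w\big)\big\rangle, \tag{7}$$
$$1\ge\big\langle\pi\big(g\,(P-P')(w^2)\big)\big\rangle+\langle\pi(gr)\rangle. \tag{8}$$

The two proposal covariances differ by $O(K\rho)$. Hence $|\kappa-\kappa'|\le\gamma\kappa'$ whenever $|y-x|^2_{\Gamma'}\le100\lambda\log n$, provided that $C_0$ is large. Longer increments have total probability at most $n^{-10}$ under the two proposals. It follows that $\mathcal E'(u)\le2\mathcal E(u)+n^{-10}\pi(g)$, so Lemma 12 gives $\langle\mathcal E'(u)\rangle\le C\log n$.

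Define $V=\iint\kappa'(x,y)g(x)(w(y)-w(x))^2dx\,dy$. For $h=w$ or $h=w^2$, we have $|h(x)-h(y)|\le2|w(x)-w(y)|$. Factor $g(x)-g(y)$ as a difference of squares. Reversibility and the Cauchy–Schwarz inequality then give
$$\begin{aligned}\big|\pi\big(g(P-P')h\big)\big|&=\frac12\Big|\iint(\kappa-\kappa')(g(x)-g(y))(h(x)-h(y))\,dx\,dy\Big|\\&\le3\gamma\sqrt{\mathcal E'(u)V}+n^{-10}\pi(g).\end{aligned} \tag{9}$$

It remains to bound $\langle V\rangle$. Recall that $0\le w\le1$, and write
$$(uw)(y)=u(x)w(y)+w(y)(u(y)-u(x)).$$
This identity gives $V\le4\mathcal E'(uw)+4\mathcal E'(u)$. Together with (2), it also gives $\mathcal E'(uw)\le2\pi(gr)+4\mathcal E'(u)$. Thus $V\le8\pi(gr)+20\mathcal E'(u)$. By (8) and (9),
$$\langle V\rangle\le C\log n+C\gamma\sqrt{\langle V\rangle\log n}.$$
Since $\langle V\rangle$ is finite, $\langle V\rangle\le C\log n$. Now (7) and (9) yield (6). □

Let $S_n^0=\{x\in G_n:|x|\le2\sqrt{b\varepsilon\log n}\}$. The pair $(S^0_n,\Gamma)$ is $n$-admissible whenever $\varepsilon I\preceq\Gamma\preceq n^{3\eta}I$, and $1-\pi(S^0_n)\le C(\log n)^{-k/2}$.

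COROLLARY 14. *Fix $K$, and let $\delta=\mathbf P[\max_{\sigma\le j\le40n}|\theta_j|>K+1]$. Then $\|\mathcal L(X_N)-\pi\|\le3\delta+o(1)$ as $n\to\infty$, uniformly over test chains and over $N\in[20n,40n]$.*

PROOF. Write $S=S_n^0$. By Lemma 12, there is $j\in[N-n^{1/8},N]$ with $\int\mathcal E_\theta(\sqrt{g_j})\,d\theta\le Cn^{-1/8}\log n$. By Proposition 13,
$$\mathbf P[X_j\notin S\text{ or }|\theta_j|>K+1]\le\delta+o(1). \tag{10}$$
Take $\nu$ from Lemma 7, and put $h(\theta)=\nu(\sqrt{g_j(\cdot,\theta)})$. The minorization and Jensen's inequality give
$$\int\!\!\int_S(\sqrt{g_j}-h)^2\,d\pi\,d\theta\le2n^{1/20}\int\mathcal E_\theta(\sqrt{g_j})\,d\theta=o(1).$$
Hence $g_j$ is within $\delta+o(1)$ in $L^1$ of the function $h(\theta)^2$, which does not depend on $x$. If the kernel is frozen at $P_{\theta_j}$ from time $j$, the invariance of $\pi$ therefore puts the law at time $N$ within $2\delta+o(1)$ of $\pi$.

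Given $Z_j$ with $X_j\in S$ and $|\theta_j|\le K+1$, we have $\mathbf E|X_i|^2\le Cn^{1/4}$ and $\mathbf E|\theta_i-\theta_j|\le Cn^{-5/8}$ for $j\le i\le N$, where $C$ now depends on $K$. By (1) and (10), freezing the kernel changes the law of $X_N$ by at most $\delta+o(1)$. □

**6. Proof of Theorem 1.** We return to the AM algorithm. Fix a bounded set $B$ of positive Lebesgue measure on which $p$ is bounded below, and fix an integer $L$. Let $\sigma_n$ be the first $j\in(n+1,16n+1]$ such that $H(X_{j-1})\le L$ and $X_j$ results from an accepted move into $B$. Put $\sigma_n=\infty$ if there is no such $j$.

If $H(X_{j-1})\le L$, then $|X_{j-1}|$ and $p(X_{j-1})$ are at most $L$. So the Lebesgue density of an accepted move into $B$ lies between two positive constant multiples of $(\det\Gamma_{j-1})^{-1/2}$. This has two consequences.

First, when $R_{16n}\le(16n)^\eta$, each visit to $\{H\le L\}$ during $(n,16n]$ is followed by such a move with probability at least $cn^{-d\eta}$. By Propositions 6 and 11 and the Borel–Cantelli lemma, almost surely there is $L$ for which $\sigma_n<\infty$ for all large $n$.

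Second, given $\sigma_n=\sigma$ and the path up to time $\sigma-1$, the law of $X_\sigma$ is at most $M\pi$, where $M$ does not depend on $n$ or on the path. Suppose that $|\theta_{\sigma-1}|\le K$, where $1\le K\le n$, and take the test chain with $\vartheta=(\sigma-1)\theta_{\sigma-1}/\sigma$. By (1), it can be coupled to the algorithm so that, with probability at least $1-n^{-2}$, their positions agree until time $40n$ or until the algorithm has $|\theta_j|>K$. While the positions agree, the parameters differ by at most $n^{-5}$.

*The tails are negligible.* From now on $n$ and $R$ run through powers of two. For $\sqrt{b\varepsilon\log n}\le R\le n^{2\eta}$, define
$$K_n=\max_{j\le40n}|\theta_j|,\qquad Y_{n,R}=\frac{\#\{j\in(20n,40n]:|X_j|>R\}}n\,\mathbf 1\{\sigma_n<\infty,\ K_n\le R^4\}.$$
The coupling and Proposition 13, with $K=R^4$, give
$$\mathbf EY_{n,R}\le CR^{4D+4-k/(D+1)}+Cn^{-2}\le CR^{-s-4}.$$
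Thus $\sum_n\sum_RR^s\,\mathbf EY_{n,R}\le C\sum_n(\log n)^{-2}<\infty$. So, for every $L$, we have $\sum_RR^sY_{n,R}\to0$ almost surely.

Let $r_n$ be the least power of two which is at least $\max\{\sqrt{b\varepsilon\log n},K_n^{1/4}\}$. Since $R_{40n}\le n^{2\eta}$ eventually, we conclude that almost surely
$$\frac1n\sum_{20n<j\le40n}|X_j|^s\,\mathbf 1\{|X_j|>r_n\}\to0. \tag{11}$$
The intervals $(20n,40n]$ cover all large times, $r_n$ is nondecreasing, and $s\ge2$. Hence (11) implies that
$$K_n=O(r_n^2)=O(\log n+\sqrt{K_n}).$$
Therefore $K_n=O(\log n)$, and $r_n\le2\sqrt{b\varepsilon\log n}$ for all large $n$. Write $m(j)$ for the square $m$ with $j\in W_m$. Then (11) and Proposition 6 give, almost surely,
$$\sum_{1<j\le N}(1+|X_j|^s)\,\mathbf 1\{X_j\notin S^0_{m(j)}\}=o(N). \tag{12}$$

*Parts* (i) *and* (ii). On $S_m^0$ we have $|f|\le C(\log m)^{s/2}$. Apply Lemma 8 to $S=S_m^0$ and a multiple of $f\mathbf 1_S$. Almost surely, the errors in the windows up to time $N$, together with the part of the last incomplete window spent in $S$, contribute $o(N)$. Also $\pi(f\mid S^0_m)\to\pi(f)$. With (12), this proves (i). Taking for $f$ the entries of $T$ proves (ii).

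*Part* (iii). Let $\delta>0$. By (ii), we can choose $L$ and $K$ such that, for all large $n$, with probability at least $1-\delta$ we have $\sigma_n<\infty$ and $\sup_j|\theta_j|\le K$. Given a large $N$, choose $n$ with $N\in(20n,40n]$. Couple the algorithm to a test chain, apply Corollary 14, and average over $\sigma_n$ and the earlier path. This gives $\limsup_N\|\mathcal L(X_N)-\pi\|\le5\delta$. Since $\delta$ is arbitrary, the proof is complete. □

**7. Adaptive Metropolis-within-Gibbs algorithms.** Consider a random-scan version of the componentwise algorithm of [10]. At time $n$ it chooses a coordinate $i$ uniformly, and makes a Metropolis update of that coordinate with a Gaussian increment of variance $\lambda(\Gamma_n)_{ii}$. Lemma 7 is no longer available. Given a spectral gap, however, Section 3 alone yields an adaptive counterpart of [16], Theorem 12.

THEOREM 15. *Suppose that $\pi$ has all moments, and that the non-adaptive random-scan chain with proposal variances $\lambda\varepsilon$ has a spectral gap in $L^2(\pi)$. Let $f$ be measurable with polynomial growth. Then, from every starting point in $\mathcal X$, $n^{-1}\sum_{j\le n}f(X_j)\to\pi(f)$ almost surely on the event that every coordinate moves at least three times.*

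PROOF. The algorithm has the form (3) with $T(x)=(x_i,x_i^2)_{i\le d}$ and $D=2d$. The second part of Lemma 5, applied to each coordinate, shows that $Z_n$ has a density once every coordinate has moved three times. We may therefore restrict to an event, determined by some time $m$, on which $Z_m$ has a bounded density. Let $\eta>0$ now be arbitrarily small. The proof of Proposition 6, with $H=1+|x|$, gives $R_n\le n^\eta$ for all large $n$.

If $|\theta|\le2n^{2\eta}$, comparison of proposal densities shows that the positive operator $P_\theta$ has spectral gap at least $\gamma=cn^{-\eta}$. We use the exponential moment method (see, e.g., [13]). Let $|h|\le1$, $\pi(h)=0$ and $t>0$. If $\pi(u^2)=1$ and $v=\operatorname{Var}_\pi(u)$, then
$$\pi(uP_\theta u)\le e^{-\gamma v},\qquad\pi(e^{-th}u^2)\ge e^{-t\pi(hu^2)}\ge e^{-2t\sqrt v}.$$
Hence $e^{th/2}P_\theta e^{th/2}$ has norm at most $e^{t^2/\gamma}$ on $L^2(\pi)$.

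The update of $\theta$ at time $j$ multiplies the $L^2(\pi(dx)d\theta)$ norm of a density by $(1+1/j)^{D/2}$, and it commutes with multiplication by functions of $x$. Iterating these bounds and applying the Cauchy–Schwarz inequality gives
$$\mathbf E\Big[\exp\Big(t\sum_{j=m}^nh(X_j)\Big);\ R_n\le n^\eta\Big]\le n^Ce^{t+nt^2/\gamma}.$$
Take $t=n^{-1/2}$. The event that $R_n\le n^\eta$ and $|\sum_{j=m}^nh(X_j)|>n^{3/4}$ then has probability at most $\exp(-n^{1/5})$ for large $n$.

For each $n$, take for $h$ the function $f\mathbf 1\{|x|\le n^\eta\}$, centered and divided by a bound of order $n^{s\eta}$, where $s$ is the order of growth of $f$. If $s\eta<1/4$, the Borel–Cantelli lemma gives the result. □

The exponent $k$ in Theorem 1 is large, and we do not know the weakest hypothesis under which the theorem holds.

OPEN PROBLEM 1. If $a$ is bounded below, does a finite second moment suffice for Theorem 1 with $s=2$? If $\pi$ has all moments, can the condition on $a$ be dropped?

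OPEN PROBLEM 2. Does Theorem 15 remain true if the spectral gap is replaced by $\phi$-irreducibility and a moment condition on the coordinatewise holding times?
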